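\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf Double phase problems with two critical terms:\\ existence below and beyond the compactness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the Brezis--Nirenberg type theorems of Colasuonno and Perera for the double phase operator with critical nonlinearity $\mu|u|^{p^*-2}u+b(x)|u|^{q^*-2}u$. The coefficient $b$ is allowed its natural size, the weight of the operator needs to vanish at one point only, and the parameter $\lambda$ of the perturbation may exceed the first eigenvalue. The smallness of $b$ is replaced by an explicit bound, which is optimal for mountain pass solutions. We also decide whether such a bound is needed for nonnegative solutions. It is not needed when $\lambda$ is small, but for a fixed $\lambda$ there may be no nonnegative nontrivial solution.
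\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain. This paper concerns the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
-\mathcal D_a u&=\lambda|u|^{r-2}u+c(x)|u|^{s-2}u+\mu|u|^{p^*-2}u+b(x)|u|^{q^*-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\mathcal D_au=\divg(|\nabla u|^{p-2}\nabla u+a(x)|\nabla u|^{q-2}\nabla u)$, $p^*=Np/(N-p)$, $q^*=Nq/(N-q)$, and
\[
1<p<q<N,\qquad q<p^*,\qquad p\le r<p^*\le s<q^*,\qquad \lambda\ge0,\quad\mu>0.
\]
Put $\alpha=N(q-p)/p$, so that $0<\alpha<q$.

For $c=0$, $q/p\le N/(N-1)$ and $a\in C^{0,\alpha}$, Colasuonno and Perera \cite[Theorem 2.1]{CP} extended the theorem of Brezis and Nirenberg \cite{BN} to \eqref{P} under four restrictions. The first is
\begin{equation}\label{sep}
a_0:=\inf_{\supp b}a>0.
\end{equation}
The others are that $a$ vanishes on a ball, that $|b|_\infty$ is below an unspecified constant, and that $\lambda<\lambda_1$ when $r=p$, where $\lambda_1$ is the first eigenvalue of $-\Delta_p$. Their companion result \cite[Theorem 2.6]{CP}, with $\lambda=0$ and $c\ne0$, requires $\mu$ to be small.

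Theorem \ref{T1} below relaxes all four restrictions. It also gives solutions for $r=p$ and $N<p^2$, a case raised in \cite[Remark 2.5]{CP} in view of \cite{AE}. The remaining question is whether any bound on $b$ is needed. None is needed if $\lambda$ is small (Theorem \ref{T2}), or if both perturbations are present (Corollary \ref{Cor}). In general, however, a large $b$ can destroy all nonnegative solutions (Theorem \ref{T4}). We do not know whether sign-changing solutions always survive. The Kirchhoff problems of \cite{CP} are not considered here.

The natural critical weight is $a^{q^*/q}$, by Ho and Winkert \cite{HW} and Cianchi and Diening \cite{CD}. Ha and Ho \cite{HH} allow this weight, and in the superlinear case they take the whole critical term small. Dixit and Mukherjee \cite{DM} carry the implicit compactness threshold of \cite{CP} over to polyharmonic operators. Perera and Winkert \cite{PW} showed that the threshold is the minimum of the two single phase levels for radial functions on $\R^N$ with a power weight. We obtain the same formula for weights that may vanish on arbitrary sets.

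Linking by the cohomological index in critical problems is due to Degiovanni and Lancelotti \cite{DL}; see also \cite{Pe}, and \cite{Ch} for linking sets that vanish near the concentration point. Those constructions use cones on which the energy is nonpositive. The $q$-phase spoils this property, so we replace rays by flow lines. The influence of the flatness of a weight was studied for semilinear problems in \cite{HY}.

Section 2 states the results and Section 3 contains two Sobolev inequalities. Compactness, existence and nonexistence are proved in Sections 4, 5 and 6.

Call a function $0\le a\in C(\bar\Omega)$ \emph{$\sigma$-regular} if for each $\eta>0$ there is $C_\eta$ with
\[
a(x)\le(1+\eta)\,a(y)+C_\eta|x-y|^\sigma\qquad(x,y\in\bar\Omega).
\]
This variant of a condition in \cite{BCDM} holds if $a\in C^{0,\sigma}$, or if $a=g^\sigma$ with $g\ge0$ Lipschitz. It passes to smaller exponents. \emph{We always assume} that $a$ is $\alpha$-regular and that $b,c$ are measurable with
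\[
0\le b\le\kappa\,a^{q^*/q},\qquad 0\le c\le C\,a^{s/q},
\]
where $\kappa$ denotes the least admissible constant. The weights of \cite{CP} satisfy these conditions, with $\kappa\le|b|_\infty a_0^{-q^*/q}$. Solutions are weak solutions in the completion $V$ of $C_0^\infty(\Omega)$ under the norm $\|u\|=|\nabla u|_p+|a^{1/q}\nabla u|_q$. This is the space $W_0^{1,\mathcal A}(\Omega)$ of \cite{CP}.

\section{Statements of the results}

Let $S_p$ and $S_q$ be the best Sobolev constants, and set
\[
\beta_p=\frac{S_p^{N/p}}{N\mu^{(N-p)/p}},\qquad
\beta_q=\frac{S_q^{N/q}}{N\kappa^{(N-q)/q}},\qquad
\kappa^*(\mu)=\Big(\frac{\mu^{1/p^*}S_q^{1/q}}{S_p^{1/p}}\Big)^{q^*}.
\]
Thus $\beta_p\le\beta_q$ exactly when $\kappa\le\kappa^*(\mu)$. We use two hypotheses:
\begin{itemize}
\item[(R)] $a$ is $\sigma$-regular for some $\sigma>\alpha$, or \eqref{sep} holds;
\item[(F)] $a(x)=o(|x-x_0|^{\sigma_r})$ at some $x_0\in\Omega$, where $\sigma_r=[Nq-(N-p)r]/p$.
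\end{itemize}
Let $i$ be the $\mathbb Z_2$-cohomological index \cite{FR}, let $\Psi(w)=|\nabla w|_p^p/|w|_p^p$, and let
\[
\lambda_j=\inf\big\{\max_A\Psi:\ A\subset W_0^{1,p}(\Omega)\setminus\{0\}\text{ compact and symmetric},\ i(A)\ge j\big\}.
\]
Then $\lambda_j\nearrow\infty$ (see \cite{PAO}). Call $\lambda$ \emph{exceptional} if it equals some $\lambda_j$ and $-\Delta_p$ has a Dirichlet eigenfunction $w$ for $\lambda$ with $a\nabla w=0$ a.e.

Exceptional values form a discrete set. There are none if $a>0$ a.e., and none if $p=2$ and $a\not\equiv0$, by analyticity. The value $\lambda_1$ is exceptional only if $a\equiv0$, since a positive eigenfunction is not constant on any open set.

\subsection{Existence results}

\begin{theorem}\label{T1}
Assume {\rm(R)}, {\rm(F)} and $\kappa\le\kappa^*(\mu)$. Then \eqref{P} has a nontrivial solution in the following cases:
\begin{itemize}
\item[(i)] $N\ge p^2$, $r=p$, and $\lambda>0$ is not exceptional;
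\item[(ii)] $\max\{p,\,p^*-p/(p-1)\}<r<p^*$ and $\lambda>0$;
\item[(iii)] $N<p^2$, $r=p$, and $\lambda\in(\lambda_*,\lambda_1]$ is not exceptional, for some $\lambda_*<\lambda_1$ independent of $b,c$.
\end{itemize}
If $r>p$ or $\lambda\le\lambda_1$, the solution is nonnegative, and it also exists without {\rm(R)} when $\kappa$ is small enough.
\end{theorem}

Case (ii) is the union of cases (ii) and (iii) of \cite[Theorem 2.1]{CP}, so that theorem is contained in Theorem \ref{T1}. The next result has no bound on $b$.

\begin{theorem}\label{T2}
Assume \eqref{sep}, {\rm(F)} and $c=0$, and let $N,r$ be as in {\rm(i)} or {\rm(ii)}. For every $b$ and every $\mu>0$, problem \eqref{P} has a nonnegative nontrivial solution for all sufficiently small $\lambda>0$. In case {\rm(ii)} it also has one for all sufficiently large $\lambda$.
\end{theorem}

The range $\kappa\ge\kappa^*(\mu)$ is covered by the second perturbation. Put $\gamma_s=N-(N-q)s/q$ and consider the hypothesis
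\begin{itemize}
\item[(G)] $\kappa>0$, $s>\max\big\{\frac{Np}{N-q},\frac{N^2(q-1)}{(N-1)(N-q)}\big\}$, and near some $x_1\in\Omega$ with $a(x_1)>0$ we have $\inf c>0$,
\[
a(x)\le a(x_1)+o(|x-x_1|^{\gamma_s}),\qquad b(x)\ge\kappa\,a(x_1)^{q^*/q}-o(|x-x_1|^{\gamma_s}).
\]
\end{itemize}
The hypotheses of \cite[Theorem 2.6]{CP} imply (G).

\begin{theorem}\label{T3}
Assume {\rm(R)} and {\rm(G)}, and let $\kappa\ge\kappa^*(\mu)$ or $\min_{\bar\Omega}a>0$. Then \eqref{P} has a nontrivial solution for every $\lambda\ge0$, not exceptional if $r=p$. It is nonnegative if $r>p$ or $\lambda\le\lambda_1$.
\end{theorem}

\begin{corollary}\label{Cor}
Under {\rm(R)}, {\rm(F)} and {\rm(G)}, problem \eqref{P} has a nontrivial solution in cases {\rm(i)--(iii)} for all $\mu>0$, whatever the size of $b$.
\end{corollary}

For example, let $0\not\equiv a\in C^{0,\sigma}$ with $\sigma>\alpha$, $b=\kappa a^{q^*/q}$ and $c=a^{s/q}$. Then (R) holds, and so does (G) for every $\kappa>0$ and $s$ in the stated range, because $\gamma_s<\alpha$.

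\subsection{Compactness results}

Write
\begin{gather*}
X(u)=\int|\nabla u|^p,\qquad Y(u)=\int a|\nabla u|^q,\qquad Z(u)=\mu\int|u|^{p^*},\qquad W(u)=\int b|u|^{q^*},\\
P(u)=\int|u|^r,\qquad Q(u)=\int c|u|^s.
\end{gather*}
The energy of \eqref{P} is
\[
E=\frac Xp+\frac Yq-\frac{\lambda P}r-\frac Qs-\frac Z{p^*}-\frac W{q^*}.
\]
Let $\beta^*=\min\{\beta_p,\beta_q\}$ if $a$ has a zero in $\bar\Omega$, and $\beta^*=\beta_q$ otherwise.

\begin{proposition}\label{PS}
Every $({\rm PS})_\beta$ sequence of $E$ has a subsequence converging weakly to a solution $u$ of \eqref{P}. If {\rm(R)} holds and $0\ne\beta<\beta^*$, then $u\ne0$.
\end{proposition}

\subsection{Nonexistence results}

Here $c=0$. The following data satisfy all hypotheses of \cite[Theorem 2.1(ii)]{CP} except the smallness of $b$.

\begin{theorem}\label{T4}
Let $N=6$, $p=2$, $9/4<q<7/3$, $2<r<3$, $\lambda,\mu>0$ and $\Omega=B_{10}$. Let $a$ be smooth and radial, equal to $1+|x|^2$ for $|x|\le3$, positive for $|x|<6$, nonincreasing for $|x|\ge4$, and zero for $|x|\ge6$. Let $b=t(1-|x|)_+$. For all large $t$, problem \eqref{P} has no nonnegative nontrivial solution.
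\end{theorem}

By Theorem \ref{T2}, for such a $b$ the set of $\lambda>0$ that admit a nonnegative nontrivial solution is disconnected. Finally, for solutions at the mountain pass level, the constant $\kappa^*(\mu)$ cannot be increased, and for $r\ge q$ the $o$ in (F) cannot be replaced by $O$.

\begin{theorem}\label{T5}
In both situations below, if $\lambda>0$ is small, every nontrivial solution of \eqref{P} has energy strictly above the mountain pass level.
\begin{itemize}
\item[(a)] $b=\kappa b_1$ with any $\kappa>\kappa^*(\mu)$, for a suitable fixed pair $a,b_1$ such that $a$ vanishes on a ball, \eqref{sep} holds, and $\sup b_1/a^{q^*/q}=1$.
\item[(b)] $0\in\Omega$, $q\le r<p^*$, $a=|x|^{\sigma_r}$ and $b=0$.
\end{itemize}
\end{theorem}

\section{Preliminaries}

The inequality $W\le CY^{q^*/q}$ stated in the arXiv version of \cite{CP} fails when $b\ne0$ and $\supp a\Subset\Omega$: take $u=1$ near $\supp a$. We use the following two substitutes.

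\begin{lemma}\label{Sob}
{\rm(a)} For $\|u\|\le M$,
\[
\int a^{q^*/q}|u|^{q^*}+Z+Q\le C_M\big(X^{p^*/p}+Y^{q^*/q}\big).
\]
{\rm(b)} If {\rm(R)} holds, $u_j\wto0$ in $V$ and $Y(u_j)\to Y$, then $\limsup W(u_j)\le\kappa(Y/S_q)^{q^*/q}$.
\end{lemma}

\begin{proof}
Fix $\sigma\in[\alpha,q)$ and $L>0$, and let $g(x)=\min_{y\in\bar\Omega}\big(a(y)^{1/\sigma}+L|x-y|\big)$. Then $g$ is Lipschitz and $g^\sigma\le a$. If $a$ is $\sigma$-regular, the definition gives $a\le(1+\eta)g^\sigma$ for large $L$. Under \eqref{sep} the same holds on $\supp b$ for any $\sigma$, since $g^\sigma\to a$ uniformly as $L\to\infty$.

For $u\in C_0^\infty(\Omega)$ and $\eps>0$ put
\[
w=\big(g^{\sigma/q}|u|-\eps|u|^{p^*/q^*}\big)_+.
\]
Since $1-p^*/q^*=p^*\alpha/(Nq)$, on $\{w>0\}$ we have $g>\eps^{q/\sigma}|u|^{-p^*\alpha/(N\sigma)}$. In particular $g$ and $|u|$ are bounded below there, so $w$ is Lipschitz. On this set
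\[
\nabla w=\Big(g^{\sigma/q}-\eps\frac{p^*}{q^*}|u|^{p^*/q^*-1}\Big)\nabla|u|+\frac\sigma q\,|u|\,g^{\sigma/q-1}\nabla g,
\]
and the bracket lies in $[0,a^{1/q}]$. The lower bound on $g$ gives
\[
|\nabla w|\le a^{1/q}|\nabla u|+C_{\eps,L}|u|^{m/q},\qquad m=q+\frac{p^*\alpha(q-\sigma)}{N\sigma}.
\]
Here $m=p^*$ if $\sigma=\alpha$, and $m<p^*$ if $\sigma>\alpha$. Sobolev's inequality for $w$ yields
\begin{equation}\label{key}
|g^{\sigma/q}u|_{q^*}\le S_q^{-1/q}\big(Y(u)^{1/q}+C_{\eps,L}|u|_m^{m/q}\big)+\eps\,|u|_{p^*}^{p^*/q^*}.
\end{equation}
By density and Fatou's lemma, \eqref{key} holds on $V$.

For (a) take $\sigma=\alpha$ and $\eps=\eta=1$, and note that $c|u|^s\le C(|u|^{p^*}+a^{q^*/q}|u|^{q^*})$. For (b) take $\sigma>\alpha$, so that $|u_j|_m\to0$. Let $j\to\infty$, then $\eps\to0$, then $\eta\to0$.
\end{proof}

It follows that $u\mapsto a^{1/q}u$ is bounded from $V$ to $L^{q^*}$, and hence $E\in C^1(V)$. By Vitali's theorem, $P$ and $Q$ are weakly sequentially continuous.

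The next lemma rests on a remainder term of the kind found in \cite{BL,EPT}. Let $D(u)=X(u)-S_p|u|_{p^*}^p\ge0$.

\begin{lemma}\label{Def}
If \eqref{sep} holds, then $W\le C\big(Y^{q^*/q}+D^{q^*/p}\big)$ on $V$.
\end{lemma}

\begin{proof}
We may take $u\ge0$, extended by zero. Cover $\supp b$ by finitely many balls $B$ with $a\ge a_0/2$ on $B\cap\Omega$, and let $h$ be a median of $u$ on such a ball. The Sobolev--Poincar\'e inequality gives $|u|_{L^{q^*}(B)}\le C(Y^{1/q}+h)$. So it suffices to show that $h^p\le CD$.

The function $u_h=\min\{u,h\}$ equals $h$ on at least half of $B$. Hence $X(u_h)\ge c_1h^p$ with $c_1=c_1(B)>0$. Fix $0\le\psi\in C_0^\infty(\R^N)$ with $\psi=1$ on $\Omega$. For $0<\theta<1$,
\[
\tilde u=(u-u_h)+(1-\theta)u_h+\theta h\psi\ge u,
\]
and the three summands have disjointly supported gradients. Since $(1-\theta)^p\le1-\theta$,
\[
S_p|u|_{p^*}^p\le\int_{\R^N}|\nabla\tilde u|^p\le X(u)-\theta c_1h^p+\theta^ph^p\int_{\R^N}|\nabla\psi|^p.
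\]
Now fix $\theta$ small.
\end{proof}

We use three properties of the index \cite[Proposition 2.12]{PAO}. It does not decrease under odd continuous maps. Suspension raises it by one. Finally (piercing), if $\Sigma$ is compact and symmetric, and $\omega\in C(\Sigma\times[0,1])$ is even in the first variable with $\omega(\cdot,0)<0<\omega(\cdot,1)$, then $i(\omega^{-1}(0))\ge i(\Sigma)$.

\section{Proof of the compactness result}

Fix $m\in(\max\{q,r\},p^*)$. Young's inequality bounds $\lambda P$ by a small multiple of $Z$ plus a constant, so
\begin{equation}\label{bdd}
E(u)-\tfrac1mE'(u)u\ge C^{-1}(X+Y)-C.
\end{equation}
Here $C$ is independent of $b$, $c$, and of $\lambda$ in bounded sets. We also have
\begin{align}
E(u)-\tfrac1{p^*}E'(u)u&=\tfrac XN+(\tfrac1q-\tfrac1{p^*})Y+(\tfrac1{p^*}-\tfrac1{q^*})W-\lambda(\tfrac1r-\tfrac1{p^*})P+(\tfrac1{p^*}-\tfrac1s)Q,\label{Ip}\\
E(u)-\tfrac1{q^*}E'(u)u&=\tfrac YN+(\tfrac1p-\tfrac1{q^*})X-(\tfrac1{p^*}-\tfrac1{q^*})Z-\lambda(\tfrac1r-\tfrac1{q^*})P-(\tfrac1s-\tfrac1{q^*})Q.\label{Iq}
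\end{align}
Set $X_0=N\beta_p$ and $Y_0=N\beta_q$.

\begin{proof}[Proof of Proposition \ref{PS}]
By \eqref{bdd} a $({\rm PS})_\beta$ sequence $(u_j)$ is bounded. Along a subsequence, $u_j\to u$ weakly in $V$ and a.e.

As in \cite{BM}, let $z_j$ be the truncation of $u_j-u$ at the levels $\pm1$. Then $z_j\wto0$ in $V$ and $z_j\to0$ in $L^{q^*}$. The right-hand side of \eqref{P} at $u_j$ is bounded in $L^{(q^*)'}$. With $\mathbf A(\xi)=|\xi|^{p-2}\xi+a|\xi|^{q-2}\xi$, it follows that
\[
\int_{\{|u_j-u|<1\}}\big(\mathbf A(\nabla u_j)-\mathbf A(\nabla u)\big)\cdot\nabla(u_j-u)\to0.
\]
By strict monotonicity, $\nabla u_j\to\nabla u$ a.e.\ along a subsequence. Each term of the equation is bounded in its dual Lebesgue space and converges a.e., so it converges weakly. Thus $u$ solves \eqref{P}.

Suppose that $u=0$. Then $P(u_j),Q(u_j)\to0$. Let $X,Y,Z,W$ denote subsequential limits of the other four quantities. From $E'(u_j)u_j\to0$, Sobolev's inequality and Lemma \ref{Sob}(b),
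\begin{equation}\label{lim}
X+Y=Z+W,\qquad Z\le X(X/X_0)^{p/(N-p)},\qquad W\le Y(Y/Y_0)^{q/(N-q)}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $X\ge X_0$, then $\beta\ge\beta_p$ by \eqref{Ip}.
\item If $X<X_0$ and $Y\ge Y_0$, then $Z\le X$, and $\beta\ge\beta_q$ by \eqref{Iq}.
\item If $X<X_0$ and $Y<Y_0$, then \eqref{lim} forces $X=Y=0$, so $\beta=0$.
\end{itemize}
If $\min a>0$, then $Z=0$ because $q^*>p^*$. In that case either $X=Y=0$, or $Y\ge Y_0$ and $\beta\ge\beta_q$ by \eqref{Iq}.
\end{proof}

\section{Proofs of the existence results}

\subsection{An existence criterion}

In this subsection $\lambda$ is not exceptional if $r=p$. Let $k$ be the number of indices $j$ with $\lambda_j<\lambda$ if $r=p$, and let $k=0$ if $r>p$.

\begin{lemma}\label{sphere}
For all small $\varrho>0$, every compact symmetric subset of
\[
\mathcal S_\varrho=\{u\in V:\ \|u\|=\varrho,\ E(u)\le\varrho^{p^*}\}
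\]
has index at most $k$. In particular, $\mathcal S_\varrho=\emptyset$ if $k=0$.
\end{lemma}

\begin{proof}
Use Lemma \ref{Sob}(a) and $\|u\|^{p^*}\le C(X^{p^*/p}+Y^{p^*/q})$, and absorb the higher powers of $Y$. On $\mathcal S_\varrho$ this gives
\begin{equation}\label{small}
\frac Xp-\frac{\lambda P}r+\frac Y{2q}\le CX^{p^*/p}.
\end{equation}
If $r>p$ or $\lambda=0$, this is impossible for small $\varrho$. Otherwise it gives $\Psi\le\lambda+o(1)$ on $\mathcal S_\varrho$ as $\varrho\to0$, which suffices if $\lambda<\lambda_{k+1}$.

Let $\lambda=\lambda_{k+1}$. Define $Tw\in W_0^{1,p}(\Omega)$ by $-\Delta_pTw=|w|^{p-2}w$. The map $T$ is odd, homogeneous, and continuous from $L^p$ to $W_0^{1,p}$. If $|w|_p=1$, testing with $Tw$ and with $w$ gives
\[
X(Tw)\le|Tw|_p,\qquad 1\le X(Tw)^{p-1}X(w).
\]
Hence $\Psi(Tw)\le\Psi(w)$. Equality forces $Tw$ to be a multiple of $w$, so that $w$ is an eigenfunction.

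It suffices to prove that $\Psi\circ T<\lambda$ on $\mathcal S_\varrho$ for small $\varrho$. If not, there are $\varrho_j\to0$ and $u_j\in\mathcal S_{\varrho_j}$ with $\lambda\le\Psi(Tu_j)\le\Psi(u_j)\to\lambda$. Then \eqref{small} gives $Y(u_j)\le C|u_j|_p^{p^*}$. Since $q<p^*$, the functions $w_j=u_j/|u_j|_p$ satisfy $Y(w_j)\to0$.

A subsequence of $(w_j)$ converges to some $w$, weakly in $W_0^{1,p}$ and strongly in $L^p$. We obtain $a\nabla w=0$ and $\lambda\le\Psi(Tw)\le\Psi(w)\le\lambda$. So $\lambda$ is exceptional, a contradiction.
\end{proof}

\begin{proposition}\label{crit}
Assume {\rm(R)}, and suppose that some $0\le v\in V\setminus\{0\}$ satisfies
\begin{equation}\label{below}
\sup_{t\ge0}E(tv)<\beta^*.
\end{equation}
If $k=0$, then \eqref{P} has a nonnegative nontrivial solution. If $k\ge1$, $\beta^*<\infty$, and such a $v$ can be supported in any neighbourhood of a fixed point $\bar x\in\Omega$, then \eqref{P} has a nontrivial solution.
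\end{proposition}

\begin{proof}
Let $k=0$. Define $E_+\ge E$ by evaluating $P,Q,Z,W$ at $u_+$. By Lemma \ref{sphere} and the mountain pass theorem, $E_+$ has a $({\rm PS})_\beta$ sequence $(u_j)$ with $0<\beta\le\sup_tE(tv)$. Testing with $(u_j)_-$ shows that $(u_j)_-\to0$ in $V$. So $((u_j)_+)$ is a $({\rm PS})_\beta$ sequence of $E$, and Proposition \ref{PS} applies.

Let $k\ge1$, and suppose that there is no nontrivial solution. By Proposition \ref{PS}, $E$ has no Palais--Smale sequence at any level in $(-\infty,0)\cup(0,\beta^*)$. Hence, for each interval $[\beta',\beta'']$ in this set, an odd pseudo-gradient flow deforms $\{E\le\beta''\}$ into $\{E\le\beta'\}$ without increasing $E$. Fix $\varrho$ as in Lemma \ref{sphere}, so small that $\varrho^{p^*}<\beta^*$ and $E>-1$ on $\{\|u\|\le\varrho\}$.

The space $\mathcal F=C_0^\infty(\Omega\setminus\{\bar x\})$ is dense in $V$ and in $W_0^{1,p}(\Omega)$, because $q<N$. On a compact symmetric subset of either space, the identity can therefore be uniformly approximated by an odd continuous map $\pi$ into a finite dimensional subspace of $\mathcal F$. To see this, use a partition of unity and take the odd part.

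Since $\lambda>\lambda_k$, we obtain a compact symmetric subset $A$ of the unit sphere of a finite dimensional space $F\subset\mathcal F$, with $i(A)\ge k$ and $\Psi<\lambda$ on $A$. As $q>p$, there is $t_0>0$ with $E(tw)<0$ for $w\in A$ and $0<t\le t_0$.

Define $h(w,t)=2tt_0w$ for $0\le t\le1/2$, and continue $h$ for $1/2\le t\le1$ along the flow. This gives a continuous map $h:A\times[0,1]\to V$, odd in $w$, with
\begin{equation}\label{h}
h(w,0)=0,\qquad E(h(w,t))<0\ \text{ for }t>0,\qquad E(h(w,1))<-\beta^*-1.
\end{equation}
Replace $h$ by $\pi\circ h$ for $t\ge1/2$, and interpolate linearly between the two for $1/4\le t\le1/2$. If $\pi$ is close to the identity, \eqref{h} persists by compactness. Now all the functions $h(w,t)$ vanish in one neighbourhood of $\bar x$.

Choose $v$ as in \eqref{below}, supported in that neighbourhood and scaled so that $E(v)<-1$. The supports are disjoint, so
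\[
E(h(w,t)+\tau v)=E(h(w,t))+E(\tau v)\le\ell:=\sup_{t\ge0}E(tv)<\beta^*.
\]
The set
\[
\Sigma=\{(tw,\tau)\in F\times\R:\ w\in A,\ t\ge0,\ \max\{t,|\tau|\}=1\}
\]
is the suspension of $A$, so $i(\Sigma)\ge k+1$. Let $\Phi$ be the final map of a deformation of $\{E\le\ell\}$ into $\{E\le\varrho^{p^*}\}$. For $z=(tw,\tau)\in\Sigma$ and $\theta\in[0,1]$ put
\[
\psi(z,\theta)=\Phi\big(h(w,\theta t)+\theta\tau v\big).
\]
This map is continuous and odd in $z$, and $\psi(z,0)=0$. Also $E(\psi(z,1))<-1$, so $\|\psi(z,1)\|>\varrho$. By piercing, the set $\{\|\psi\|=\varrho\}$ has index at least $k+1$. Its image under $\psi$ is a compact symmetric subset of $\mathcal S_\varrho$, which contradicts Lemma \ref{sphere}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $E_0\ge E$ be the energy with $b=c=0$.

\begin{lemma}\label{pb}
Assume {\rm(F)}. In cases {\rm(i)} and {\rm(ii)}, for every $\lambda>0$, each neighbourhood of $x_0$ contains the support of some $0\le v\in V\setminus\{0\}$ with $\sup_{t\ge0}E_0(tv)<\beta_p$. If $N<p^2$ and $r=p$, this inequality holds for one such $v$, with unrestricted support, and all $\lambda$ close to $\lambda_1$.
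\end{lemma}

\begin{proof}
Take $x_0=0$. Put $\nu=(N-p)/(p-1)$ and $\gamma=N-(N-p)r/p$, so that $\sigma_r=\alpha+\gamma$. Let $U$ be an Aubin--Talenti function solving $-\Delta_pU=\mu U^{p^*-1}$ in $\R^N$. Then
\[
\int|\nabla U|^p=\mu\int U^{p^*}=X_0,\qquad U\asymp(1+|y|)^{-\nu},\qquad|\nabla U|\le C(1+|y|)^{-\nu-1}.
\]
Let $U_\eps=\eps^{-(N-p)/p}U(\cdot/\eps)$, let $U_\eps(\delta)$ be its value on $\partial B_\delta$, and set $v=(U_\eps-U_\eps(\delta))_+$. We fix a small $\delta$ and let $\eps\to0$.

We have $U_\eps(\delta)\le C\eps^{\nu/p}\delta^{-\nu}$, $\int U_\eps^{p^*-1}=C\eps^{(N-p)/p}$, and $v^{p^*}\ge U_\eps^{p^*}-p^*U_\eps(\delta)U_\eps^{p^*-1}$. Hence
\begin{equation}\label{est}
X(v)\le X_0,\qquad Z(v)\ge X_0-C(\eps/\delta)^\nu,\qquad\eps^{-\gamma}P(v)\to\int U^r\in(0,\infty].
\end{equation}
Let $\gamma'=\min\{\gamma,\nu\}$. The function $|y|^{\alpha+\gamma'}|\nabla U|^q$ is integrable, since $q(\nu+1)-\alpha-N=q\nu/p>\gamma'$. By (F) and dominated convergence,
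\[
Y(v)=\eps^{-\alpha}\int_{|y|<\delta/\eps}a(\eps y)|\nabla U|^q\,dy=o(\eps^{\gamma'}).
\]

The maximum points of $t\mapsto E_0(tv)$ tend to $1$, and $X_0(t^p/p-t^{p^*}/p^*)\le\beta_p$ for all $t\ge0$. Therefore
\[
\sup_tE_0(tv)\le\beta_p+O(\eps^\nu)+o(\eps^{\gamma'})-C^{-1}\lambda P(v).
\]
In case (ii), and in case (i) with $N>p^2$, we have $\gamma<\nu$. In case (i) with $N=p^2$, we have $\gamma=\nu$ and $\int U^p=\infty$. So the last term dominates in all these cases.

Now let $N<p^2$, $r=p$ and $\lambda=\lambda_1$, so that $\gamma'=\nu$. Let $\phi\in C^1(\bar\Omega)$ be a positive first eigenfunction. Using a cut-off function, modify it inside $B_{2\delta}$ to a function $\phi_\delta\ge0$ that equals $\phi(0)$ on $B_\delta$ and has gradient bounded uniformly in $\delta$. Then $X(\phi_\delta)-\lambda_1P(\phi_\delta)\le C\delta^N$.

Put $K=\delta^{-\nu-1}$ and $u=v+K\eps^{\nu/p}\phi_\delta$. Note that $K^p\delta^N=\delta^{-\nu}=K\delta$, and that the two gradients have disjoint supports. For small $\eps$, and with $C$ independent of $\delta$,
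\begin{gather*}
X(u)-\lambda_1P(u)\le X_0+CK\delta\,\eps^\nu,\qquad Y(u)=o(\eps^\nu),\\
Z(u)\ge Z(v)+p^*\mu K\eps^{\nu/p}\phi(0)\int v^{p^*-1}\ge X_0+(C^{-1}-C\delta)K\eps^\nu.
\end{gather*}
As before, $\sup_tE_0(tu)\le\beta_p-(C^{-1}-C\delta)K\eps^\nu+o(\eps^\nu)$, with a new $C$. This is less than $\beta_p$ if first $\delta$ and then $\eps$ is small. The strict inequality persists for $\lambda$ near $\lambda_1$.
\end{proof}

Under the hypotheses of Theorem \ref{T1} we have $\beta^*=\beta_p$. So Lemma \ref{pb} and Proposition \ref{crit} give the solution.

It remains to drop (R) when $k=0$. The mountain pass sequence has a level $\beta\le\ell<\beta_p$, where $\ell$ does not depend on $b$. By \eqref{bdd} it is eventually bounded independently of $b$. Suppose that its weak limit is $0$. Then the limits in Section 4 satisfy $X\le N\ell<X_0$ by \eqref{Ip}, so $Z\le(1-\eta)X$ with $\eta\in(0,1)$ independent of $b$. Lemma \ref{Sob}(a) now gives
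\[
\eta X+Y\le W\le C\kappa(X+Y).
\]
For small $\kappa$ this forces $X=Y=0$, contrary to $\beta>0$.\qed

\subsection{Proof of Theorem \ref{T2}}

If $r>p$, then for any fixed $v\ne0$ we have $\sup_tE(tv)\to0$ as $\lambda\to\infty$. So Proposition \ref{crit} settles the case of large $\lambda$.

For small $\lambda$ we use a penalization, in the spirit of \cite{dPF}, but we truncate the integral $W$ rather than its integrand. Let $0<\lambda\le\delta<\min\{1,\lambda_1\}$. Choose $\chi\in C^1([0,\infty))$ with $\chi(t)=t$ on $[0,\delta]$, $0\le\chi'\le1$, and $\chi'=0$ on $[2\delta,\infty)$. Let $\tilde E$ be $E_+$ with $W$ replaced by $\chi(W)$.

We have $\tilde E\ge E$, and $\tilde E\le E_0$ on nonnegative functions. By Lemmas \ref{sphere} and \ref{pb}, $\tilde E$ has a $({\rm PS})_\beta$ sequence $(u_j)$ with $0<\beta<\beta_p$. As before we may take $u_j\ge0$.

Both $\chi(W)$ and $\chi'(W)W$ lie in $[0,2\delta]$. The computation behind \eqref{bdd} therefore bounds $\|u_j\|$ for large $j$, independently of $\lambda$ and $\delta$. The computation behind \eqref{Ip}, and $\tilde E'(u_j)u_j\to0$, then give at $u_j$, for large $j$,
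\[
X\le X_0+C\delta,\qquad X+Y\le Z+C\delta.
\]
Here and below $C$ is independent of $\lambda$ and $\delta$. By the definition of $D$,
\[
Z=(X-D)\Big(\frac{X-D}{X_0}\Big)^{p/(N-p)}\le X-D+C\delta.
\]
Hence $Y+D\le C\delta$, and Lemma \ref{Def} yields $W\le C\delta^{q^*/q}$.

Fix $\delta$ so small that $W(u_j)<\delta$ and $Y(u_j)<Y_0/2$ for large $j$. The truncation is then inactive, and $(u_j)$ is a $({\rm PS})_\beta$ sequence of $E$. Its weak limit is a nonnegative solution. If the limit were zero, one of the three cases after \eqref{lim} would occur. They are excluded by $\beta<\beta_p$, by $Y<Y_0$ and by $\beta>0$, respectively.\qed

\subsection{Proof of Theorem \ref{T3}}

Here $\beta^*=\beta_q<\infty$. Take $x_1=0$ and $\nu=(N-q)/(q-1)$. Let $U$ be an Aubin--Talenti function with $-a(0)\Delta_qU=\kappa a(0)^{q^*/q}U^{q^*-1}$. Following \cite{HPS}, we let the cut-off radius shrink:
\[
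U_\eps=\eps^{-(N-q)/q}U(\cdot/\eps),\qquad\delta=\eps^{(N-q)/(q(N-1))},\qquad v=(U_\eps-U_\eps(\delta))_+.
\]
Then $(\eps/\delta)^\nu=\delta^N$. The bound on $s$ in (G) says precisely that $\delta^N$ and $\eps^{N(q-p)/q}$ are both $O(\eps^{\gamma_s+\eta})$ for some $\eta>0$. In particular $\gamma_s<\nu$, so $|y|^{\gamma_s}(|\nabla U|^q+U^{q^*})$ is integrable. Arguing as for \eqref{est} and using (G),
\begin{gather*}
Y(v)\le Y_0+o(\eps^{\gamma_s}),\qquad W(v)\ge Y_0-C\delta^N-o(\eps^{\gamma_s}),\qquad Q(v)\ge C^{-1}\eps^{\gamma_s},\\
X(v)\le C\eps^{N(q-p)/q}\int_{|y|<\delta/\eps}(1+|y|)^{-p(\nu+1)}dy\le C|\log\eps|\,\big(\eps^{N(q-p)/q}+\delta^N\big).
\end{gather*}
Thus $\sup_tE(tv)\le\beta_q+o(\eps^{\gamma_s})-C^{-1}\eps^{\gamma_s}<\beta_q$ for small $\eps$, and Proposition \ref{crit} applies.\qed

\medskip
Corollary \ref{Cor} follows from Theorem \ref{T1} if $\kappa\le\kappa^*(\mu)$, and from Theorem \ref{T3} otherwise.

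\section{Proofs of the nonexistence results}

\subsection{Proof of Theorem \ref{T4}}

Suppose that nonnegative nontrivial solutions $u=u_t$ exist along a sequence $t\to\infty$. Write $f=\lambda u^{r-1}+\mu u^2+bu^{q^*-1}$.

Each $u$ is bounded (cf.\ \cite{HW}). Indeed, let $k_n=K(2-2^{-n})$ with $K\ge1$, and let $e_n=(X+Y)((u-k_n)_+)$. Test with $(u-k_{n+1})_+$, and note that $u\le2^{n+2}(u-k_n)$ on $\{u>k_{n+1}\}$. Lemma \ref{Sob}(a) gives $e_{n+1}\le C_t2^{nq^*}e_n^{3/2}$ when $e_n\le1$. For large $K$, $e_0$ is small, so $e_n\to0$ and $u\le2K$.

From now on, constants do not depend on $t$.

\medskip\noindent\emph{Step 1: integral estimates.}
Let $\eps,h\in(0,1]$ and $\xi\in C_0^\infty(\Omega;[0,1])$. Testing with $\xi^n(u+h)^{-\eps}$ and using Young's inequality,
\[
\int\xi^n\Big[\frac\eps2\,\frac{|\nabla u|^2+a|\nabla u|^q}{(u+h)^{1+\eps}}+\frac f{(u+h)^\eps}\Big]\le C\int\xi^{n-q}(1+u)^{q-1-\eps}.
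\]
Since $f\ge\mu u^2$ and $q-1<2$, for large $n$ the right side is absorbed up to a constant. So the left side is bounded uniformly in $t$ and $h$.

Take $h=1$ and $\eps$ small. Then $u$ is bounded in $L^{2-\eps}_{\rm loc}(\Omega)$, and $u\to0$ in $L^1(B_1)$ because $b=t(1-|x|)$ there. Also $(1+u)^{(q-1-\eps)/q}$ is bounded in $W^{1,q}_{\rm loc}(B_6)$. Hence $u$ is bounded in $L^\ell_{\rm loc}(B_6)$ for every $\ell<\ell_0:=6(q-1)/(6-q)$.

Next take $\eps=1$. Then $\nabla\log(1+u/h)$ is bounded in $L^2_{\rm loc}(\Omega)$, uniformly in $t$ and $h$. Letting $h\to0$ for fixed $t$, Poincar\'e's inequality shows that $u>0$ a.e. Letting $t\to\infty$ for fixed $h$, it shows that
\[
\limsup_{t\to\infty}\,|\log(1+u/h)|_{L^2(B_\rho)}\le C_\rho\qquad(1<\rho<10).
\]
As $h$ is arbitrary, $u\to0$ in measure. Therefore
\begin{equation}\label{zero}
u\to0\ \text{ in }L^1_{\rm loc}(\Omega),\ \text{ and in }L^\ell_{\rm loc}(B_6)\text{ for }\ell<\ell_0.
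\end{equation}
The assumption $q>9/4$ is equivalent to $\ell_1:=6(3-q)/q<\ell_0$.

\medskip\noindent\emph{Step 2: pointwise estimates on two shells.}
Let $m=\int_{\{|x|>2\}}u>0$ and $\mathcal K=\{3/2\le|x|\le5\}\cup\{9\le|x|\le10\}$. We claim that, for some $\vartheta>0$,
\begin{equation}\label{shell}
m\to0,\qquad\|u\|_{C^{1,\vartheta}(\mathcal K)}\le Cm.
\end{equation}

On $\{1<|x|<6\}$ we have $a>0$ and $0\le f\le C+Cu^{3-q}u^{q-1}$. Since $\ell_1<\ell_0$, the coefficient $u^{3-q}$ is bounded in $L^\ell_{\rm loc}$ for some $\ell>N/q$. Serrin's Harnack inequality $\sup u\le C(\inf u+1)$ \cite[Theorem 5]{Se} and \eqref{zero} bound $u$ locally uniformly. The interior estimates of \cite{To} then bound $u$ locally in $C^{1,\vartheta}$.

On this region $u$ thus solves the linear equation
\[
-\divg\big((1+a|\nabla u|^{q-2})\nabla u\big)=(\lambda u^{r-2}+\mu u)\,u,
\]
whose leading coefficient is locally uniformly H\"older continuous and whose potential is locally uniformly bounded. The linear Harnack and Schauder estimates give the bound in \eqref{shell} on the inner shell.

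On $\{6<|x|\le10\}$, $u$ is a classical solution of $-\Delta u=\lambda u^{r-1}+\mu u^2$, positive in the interior. We argue as in \cite{dFLN}. Let $e$ be a unit vector. For $8<\rho<10$, the cap $\Omega\cap\{x\cdot e>\rho\}$ and its reflection lie in $\{|x|>6\}$. So the moving plane method \cite{GNN} shows that $u$ decreases in the direction $e$ on $\Omega\cap\{x\cdot e>8\}$.

For $|x|\ge17/2$ it follows that $u(x)\le u(x-\tau e)$ whenever $x\cdot e>33/4$ and $1/8<\tau<1/4$. These points $x-\tau e$ fill a set of measure bounded below, inside a fixed compact subset $\mathcal K'$ of $\{6<|x|<10\}$. Hence $u(x)\le C\int_{\mathcal K'}u\le Cm$. Together with \eqref{zero}, this gives $m\to0$. Linear boundary estimates complete the proof of \eqref{shell}.

\medskip\noindent\emph{Step 3: a Poho\v zaev inequality.}
Let $\zeta\in C_0^\infty(\Omega)$ be radial with $\supp\nabla\zeta\subset\mathcal K$. For small $\tau>0$ let $\Phi_\tau(x)=x+\tau\zeta(x)x$. We assume that $a>0$ on $\supp\zeta$, or that $a\circ\Phi_\tau\le a$. In both cases $u^\tau=u\circ\Phi_\tau^{-1}$ belongs to $V$. By convexity,
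\[
\Big(\frac X2+\frac Yq\Big)(u^\tau)-\Big(\frac X2+\frac Yq\Big)(u)\ge\int f\,(u^\tau-u).
\]
Here $f$ is bounded, and $(u^\tau-u)/\tau\to-\zeta\,x\cdot\nabla u$ in $L^2$.

Change variables on the left, divide by $\tau$, let $\tau\to0$, and integrate by parts on the right. Then subtract the equation tested with $\theta\zeta u$, where $\theta\in\R$. The result is
\begin{multline}\label{poh}
\int\zeta\Big[(2-\theta)(|\nabla u|^2-\mu u^3)+\Big(\big(\tfrac6{q^*}-\theta\big)a+\tfrac1q\,x\cdot\nabla a\Big)|\nabla u|^q-\lambda\big(\tfrac6r-\theta\big)u^r\\
-\Big(\big(\tfrac6{q^*}-\theta\big)b+\tfrac1{q^*}\,x\cdot\nabla b\Big)u^{q^*}\Big]+\mathcal B(u)\ge o(m^2),
\end{multline}
where
\[
\mathcal B(u)=\int\Big[\tfrac12|\nabla u|^2\,x\cdot\nabla\zeta-(x\cdot\nabla u+\theta u)\,\nabla u\cdot\nabla\zeta\Big].
\]
The other terms containing $\nabla\zeta$ are $O(m^q+m^r)$ by \eqref{shell}. In the case $a\circ\Phi_\tau\le a$, we use that inequality before dividing by $\tau$, and \eqref{poh} holds with the term $x\cdot\nabla a$ omitted.

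\medskip\noindent\emph{Step 4: the limit of $u/m$.}
Take $\theta=2$, and $\zeta\ge0$ supported in $\{4<|x|<10\}$ with $\zeta=1$ on $\{5\le|x|\le9\}$. Then $a\circ\Phi_\tau\le a$. Since $6/q^*<2<6/r$, \eqref{poh} and \eqref{shell} give
\[
\int_G\big(u^r+a|\nabla u|^q\big)\le Cm^2,\qquad G=\{3/2<|x|<10\}.
\]
On $G$ we have $f\le\eps u+C_\eps u^r$ for each $\eps>0$, so $\int_Gf=o(m)$. By H\"older's inequality, $\int_Ga|\nabla u|^{q-1}\le Cm^{2(q-1)/q}=o(m)$. Hence $\Delta(u/m)\to0$ in the sense of distributions in $G$.

Along a subsequence, $u/m$ converges weakly as measures, and in $C^1(\mathcal K)$, to a function $v$. This function is harmonic in $G$, vanishes on $\partial\Omega$, and satisfies $\int_{\{|x|>2\}}v=1$.

Now fix $\theta=6/q^*$, and a radial $0\le\zeta\in C_0^\infty(B_3)$ with $\zeta=1$ on $B_2$ and $\zeta\le1$. Multiplying $\Delta v=0$ by $(1-\zeta)(x\cdot\nabla v+\theta v)$ and integrating gives
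\begin{equation}\label{flux}
\mathcal B(v)=(2-\theta)\int_G(1-\zeta)|\nabla v|^2+5\int_{\partial\Omega}|\nabla v|^2>0.
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
Put
\[
J=\int_{B_2}\big(|\nabla u|^2+|x|^2|\nabla u|^q\big)+t\int_{B_1}|x|\,u^{q^*}.
\]
With $\theta$ and $\zeta$ as just fixed, apply \eqref{poh} to $-\zeta$. This gives
\begin{equation}\label{inner}
C^{-1}J+\mathcal B(u)\le C\int_{B_2}(u^r+u^3)+o(m^2).
\end{equation}
By \eqref{shell}, $\|u\|_{H^1(B_2)}^2\le C(J+m^2)$. We claim that $\int_{B_2}u^3=o(J+m^2)$.

On $B_1$, use that $q^*>7/2$. With $\omega=1/(q^*-2)$,
\[
u^3=t^{-\omega}\big(t|x|u^{q^*}\big)^\omega\big(|x|^{-1/(q^*-3)}u^2\big)^{1-\omega}\le t^{-\omega}\big(t|x|u^{q^*}+|x|^{-2}u^2\big),
\]
and Hardy's inequality applies.

On $\{1<|x|<2\}$, write $u=\min\{u,1\}+w$. By \eqref{shell}, $w$ vanishes for $|x|\ge3/2$ when $t$ is large. With all norms taken on this shell, H\"older's and Sobolev's inequalities and \eqref{zero} give
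\[
\int w^3\le|w|_{q^*}^q\,|w|_{\ell_1}^{3-q}=o(J),\qquad
\int\min\{u,1\}^3\le|u|_3^2\,|\min\{u,1\}|_3=o(J+m^2).
\]
This proves the claim.

Since $u^r\le\eps u^2+C_\eps u^3$, the whole right side of \eqref{inner} is $o(J+m^2)$. Hence $\mathcal B(u)\le o(m^2)$. Dividing by $m^2$ gives $\mathcal B(v)\le0$, contrary to \eqref{flux}.\qed

\subsection{Proof of Theorem \ref{T5}}

By \eqref{bdd}, solutions with $E\le\beta_p$ are bounded in $V$, uniformly for $\lambda\le1$.

(a) Take concentric balls with $B_{4\rho}\Subset\Omega$. By the extension theorem and Poincar\'e's inequality, there is $M$ with the following property. Any $u\in C_0^\infty(\Omega)$ can be redefined in $B_{2\rho}$ to give $\tilde u\in W_0^{1,q}(\Omega)$ with
\[
\int_{B_{2\rho}}|\nabla\tilde u|^q\le M\int_{B_{3\rho}\setminus B_{2\rho}}|\nabla u|^q.
\]
Choose $a$, with $a^{1/q}$ Lipschitz, such that $a=0$ on $B_\rho$, $a\ge1+M$ on $B_{3\rho}\setminus B_{2\rho}$, $a\ge1$ outside $B_{2\rho}$, and $a=1$ outside $B_{4\rho}$. Choose $b_1\in C_0^\infty(\Omega\setminus\bar B_{4\rho};[0,1])$ equal to $1$ on some ball. Sobolev's inequality for $\tilde u$ gives $W\le Y(Y/Y_0)^{q/(N-q)}$ on all of $V$.

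The test functions in the proof of Theorem \ref{T3} show that the mountain pass level is at most $\beta_q$, and $\beta_q<\beta_p$. Suppose that a solution $u\ne0$ has $E(u)\le\beta_q$. Then $X\le N\beta_q+C\lambda$ by \eqref{Ip}. For small $\lambda$ it follows that $Z+\lambda P<X$. Since $E'(u)u=0$, we get $W>Y$, and hence $Y>Y_0$. Now \eqref{Iq} gives $E(u)>Y/N>\beta_q$, a contradiction.

(b) The test functions of Lemma \ref{pb} still satisfy $Y(v)\to0$, because $\sigma_r>\alpha$. So the mountain pass level is at most $\beta_p$.

Since $\sigma_r\le q$, the Caffarelli--Kohn--Nirenberg inequality \cite{CKN} gives $|u|_\ell^q\le CY$ with $\ell=Nq/(N-q+\sigma_r)$. By H\"older's inequality, $P\le CY|u|_{p^*}^{r-q}$. So for small $\lambda$, a solution $u\ne0$ with $E(u)\le\beta_p$ satisfies $\lambda P<Y$. Then $Z>X$, and hence $X>X_0$. As $r\ge q$, \eqref{Ip} gives $E(u)>X/N>\beta_p$, a contradiction.\qed

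\end{document}
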